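\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\PT}{\mathrm{PT}}

\begin{document}

\begin{center}
{\LARGE\bf Finite Yangian multiplets of QCD amplitudes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Tree amplitudes of three and four partons have been related to Yangian symmetric correlators of $g\ell(4)$ type. We extend this relation to all tree amplitudes of massless QCD. Every colour-ordered amplitude, with any number of gluons and quark flavours and any helicities, generates a finite-dimensional representation of the Yangian. We find all monodromy parameters for which this happens. The lowest power of the level-one momentum that annihilates the amplitude is given by a closed formula in the helicities, and the Yangian invariant amplitudes are classified. The one-loop all-plus amplitudes also generate finite-dimensional representations.
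\end{abstract}

\noindent{\bf keywords:} Quantum chromodynamics, scattering amplitudes, Yangian algebra, Yangian symmetric correlators, dual conformal symmetry.

{\small\tableofcontents}

\section{Integrability and amplitudes without supersymmetry}

Integrable spin chains entered QCD through its asymptotic regimes, the exchange of reggeized gluons \cite{Lip} and the renormalization of light-ray operators \cite{BDM}. For amplitudes at fixed angles, integrability was found in planar $\mathcal N=4$ super Yang-Mills theory. There the superconformal symmetry and its dual \cite{DHKS,BHT} combine into a Yangian \cite{DHP}, whose generators mix amplitudes with different external particles.

The Yangian of $g\ell(4)$, which extends the ordinary conformal algebra, acts on each amplitude separately. Its invariants are the Yangian symmetric correlators (YSC) of \cite{CK}. Kirschner \cite{K} related the QCD amplitudes with three and four legs to YSC by specifying the monodromy parameters.

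Several other cases have been studied. The split-helicity gluon amplitudes are dual conformal covariant \cite{DHKS}. Dokmetzoglou and Dolan \cite{DD} computed the action of the level-one momentum on the three- and four-gluon amplitudes. They found it non-zero and concluded that the bosonic Yangian is not a symmetry of pure Yang-Mills theory. The one-loop all-plus amplitudes are conformally invariant, but their dual conformal invariance was found only at four points \cite{HPZ}. Chicherin and Henn \cite{CH} related them to a Wilson loop with a Lagrangian insertion, whose leading singularities are annihilated by a part of the Yangian generators.

We show that invariance is a special case of a property shared by all tree amplitudes: they belong to finite-dimensional multiplets. Consider a colour-ordered amplitude with helicities $h_1,\dots,h_N$, the labels being cyclic. Put $\chi_k=1$ if the legs $k,k+1$ are the two ends of one quark line and $\chi_k=0$ otherwise. Define
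\begin{equation}\label{m}
\rho_k=2\max(h_{k+1}-h_k,0)+\chi_k,\qquad
m=\sum_{k=1}^N\rho_k-4=\sum_{k=1}^N\big(|h_{k+1}-h_k|+\chi_k\big)-4 .
\end{equation}
The monodromy and its level-one momentum $\hat P$ are defined in sect.~3.

\begin{theorem}
Let $A$ be a non-vanishing primitive tree amplitude of massless QCD with $N\ge4$ legs and quark lines of distinct flavours. Let $W$ be the space generated from $\delta^{(4)}(P)A$ by the $g\ell(4)$ monodromy $L_1(u+u_1)\cdots L_N(u+u_N)$.
\begin{enumerate}
\item[(a)] $W$ is finite-dimensional if and only if $\e_k=u_k-u_{k+1}-\rho_k$ is a non-negative integer for $k=1,\dots,N-1$.
\item[(b)] In that case, with $d=m+\sum_k\e_k$,
\begin{equation}\label{main}
\hat P^{\,d}A\ne0,\qquad \hat P^{\,d+1}A=0,\qquad
\binom{d+3}{3}^2\le\dim W\le(d+1)^{15(N-1)} .
\end{equation}
\item[(c)] $A$ is a YSC for some parameters if and only if $m=0$. This holds exactly for the split-helicity gluon amplitudes and for the quark ladders (\ref{ladder}).
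\end{enumerate}
\end{theorem}

By (a), every such amplitude is a component of a YSC with one additional finite-dimensional site (sect.~3.1). Part (c) also corrects the identification of some four-point amplitudes in \cite{K} (sect.~5.2).

Three ideas are taken from earlier work: momentum twistors \cite{Hodges}, the identification of the level-one momentum with the dual conformal boost \cite{DHP}, and the argument that proves $C_n$-cofiniteness of integrable affine vertex algebras (see \cite{GN,Ara}). We derive what we need of them. As in \cite{K}, contact terms at soft or collinear configurations are disregarded.

\section{Scattering amplitudes in QCD}

\subsection{Primitive amplitudes}

We use complex momenta $p_i=\lambda_i\bar\lambda_i$ and the brackets $\br{ij}=\lambda_{i1}\lambda_{j2}-\lambda_{i2}\lambda_{j1}$ and $[ij]$, and we abbreviate $\PT=\br{12}\br{23}\cdots\br{N1}$. The helicity $h_i$ is the eigenvalue of $\frac12(\bar\lambda_i\cdot\bar\dd_i-\lambda_i\cdot\dd_i)$. The condition $P=\sum p_i=0$ defines a variety $\mathcal X_N$, which is irreducible for $N\ge4$.

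Every tree amplitude of massless QCD is a sum of colour factors times primitive amplitudes with quark lines of distinct flavours \cite{Melia}. A primitive is the sum of the planar graphs with a given cyclic order of the legs. It vanishes at generic momenta if two quark lines cross, or if fewer than two legs have helicity of one of the two signs. We call the other primitives \emph{admissible}. The following known facts will be used.

\begin{enumerate}
\item[(i)] A primitive is a rational function on $\mathcal X_N$. Its product with the planar invariants $(p_{i+1}+\dots+p_j)^2$, each channel taken once, is regular wherever no spinor vanishes. At a two-particle pole it factorizes into primitives with $3$ and $N-1$ legs \cite{Dixon}.

\item[(ii)] A primitive is a linear combination, with constant coefficients, of one-flavour primitives with the same particles in various orders \cite{Melia}. A one-flavour primitive is the coefficient of $\prod_i\prod_{C\in S_i}\eta_i^C$ in the $\mathcal N=4$ tree superamplitude \cite{DHPS,Melia}. Here $S_i=\emptyset$, $\{1\}$, $\{2,3,4\}$, $\{1,2,3,4\}$ for $g^+$, $q^+$, $q^-$, $g^-$, respectively.

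\item[(iii)] The $\mathcal N=4$ tree superamplitudes are conformally invariant \cite{DHP}. For any two legs they are $O(1/z)$ under $\lambda_i\to\lambda_i+z\lambda_j$, $\bar\lambda_j\to\bar\lambda_j-z\bar\lambda_i$, $\eta_j\to\eta_j-z\eta_i$ \cite{BHT,ACK}.

\item[(iv)] Up to constants \cite{Dixon,DHPS},
\begin{equation}\label{MHV}
A=\frac{\br{ab}^4}{\PT},\qquad A=\frac{\br{aj}^3\br{bj}}{\PT},\qquad A=\frac{\br{ab}[ce]}{s}.
\end{equation}
The first formula holds for gluons with only $a,b$ of negative helicity. The second holds for quarks $a^-,b^+$ and gluons with only $j$ of negative helicity. The third holds for four quarks $a^-,b^-,c^+,e^+$, with $s$ the invariant of the exchanged gluon.
\end{enumerate}
By (ii) and (iii) all primitives are conformally invariant.

\subsection{Momentum twistors and the BCFW shift}

Put $X_k=p_1+\dots+p_k$, so that $X_0=X_N=0$, and
\begin{equation}\label{mu}
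Z_k=(\lambda_k,\mu_k),\qquad
\mu_{k\dot\alpha}=\lambda_{k2}(X_k)_{1\dot\alpha}-\lambda_{k1}(X_k)_{2\dot\alpha}.
\end{equation}
Replacing $X_k$ by $X_{k-1}$ does not change $\mu_k$. The inverse relations are
\begin{equation}\label{inv}
X_k=\frac{\lambda_k\mu_{k+1}-\lambda_{k+1}\mu_k}{\br{k\,k+1}},\quad
\bar\lambda_k=\frac{\br{k-1\,k}\mu_{k+1}+\br{k\,k+1}\mu_{k-1}+\br{k+1\,k-1}\mu_k}{\br{k-1\,k}\br{k\,k+1}}.
\end{equation}
They assign a point of $\mathcal X_N$ to any $Z\in\C^{4N}$ with non-zero adjacent brackets. The subspace $S=\{\mu_1=\mu_N=0\}$ gives birational coordinates on $\mathcal X_N$.

Let $A\neq0$ be a Lorentz invariant rational function on $\mathcal X_N$ with definite helicities and mass dimension. Then $A(Z)$ has degree $-2h_k$ in $Z_k$. It is invariant under the group $\mathcal G\subset SL(4)$ generated by the Lorentz group $SL(2)\times SL(2)$ and the translations $\mu_{k\dot\alpha}\to\mu_{k\dot\alpha}+\lambda_{k\alpha}Y_{\alpha\dot\alpha}$. We write
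\begin{equation}\label{FG}
A=\frac{F(Z)}{G(Z)}\prod_{k=1}^N\br{k\,k+1}^{\nu_k},
\end{equation}
with coprime polynomials $F,G$ that are not divisible by any adjacent bracket. By unique factorization, $F$ and $G$ are homogeneous in each $Z_k$ and in $\mu$. They are also $\mathcal G$-invariant, since $\mathcal G$ is connected and has no non-trivial characters.

\emph{For a primitive amplitude $G$ is $SL(4)$-invariant.} Indeed, the planar invariants are
$\pm\det(Z_iZ_{i+1}Z_jZ_{j+1})/(\br{i\,i+1}\br{j\,j+1})$, and the locus $\bar\lambda_k=0$ has codimension two. So by (i) $G$ divides a product of such determinants, and the factors of an $SL(4)$-invariant polynomial are invariant.

The exponents $\nu_k$ are related to the BCFW shift \cite{BCFW}
\begin{equation}\label{shift}
\lambda_k\to\lambda_k+z\lambda_{k+1},\qquad \bar\lambda_{k+1}\to\bar\lambda_{k+1}-z\bar\lambda_k .
\end{equation}
Let $\omega_k$ be the exact exponent in $A(z)\sim z^{\omega_k}$ for $z\to\infty$ at a generic point. We show that
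\begin{equation}\label{omeganu}
\omega_k=-2h_k-\nu_k .
\end{equation}
The shift moves only $X_k$. It therefore acts as $Z_k\to Z_k+zZ'$, where $Z'$ is the combination of $Z_{k-1}$ and $Z_k$ whose $\lambda$ part is $\lambda_{k+1}$. By homogeneity
\[
A(z)=z^{-2h_k}A(\dots,Z'+Z_k/z,\dots).
\]
On the right-hand side the bracket of the legs $k,k+1$ equals $\br{k\,k+1}/z$. The limiting configuration is, up to the scale of $Z'$, a generic point of the divisor $\br{k\,k+1}=0$, because a given $Z'$ is reached from $Z_k=Z'+Z_{k-1}$. All other factors in (\ref{FG}) thus have finite non-zero limits, and (\ref{omeganu}) follows.

\section{Yangian symmetry}

\subsection{Monodromy matrices and finite multiplets}

We follow the conventions of \cite{K}. With $n$ canonical pairs at each point,
\begin{equation}
L_{i,ab}(u)=u\delta_{ab}+\dd_{i,a}x_{i,b},\qquad
T(u)=L_1(u+u_1)\cdots L_N(u+u_N)=\sum_{r=0}^Nu^{N-r}T^{(r)} .
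\end{equation}
We set $T^{(r)}=0$ for $r>N$. The Yang-Baxter relation with $\mathcal R(u)=u+\mathrm{Perm}$ is equivalent to
\begin{equation}\label{RTT}
[T^{(r)}_{ab},T^{(s)}_{ce}]=\sum_{p=1}^{\min(r,s)}
\Big(T^{(r+s-p)}_{cb}T^{(p-1)}_{ae}-T^{(p-1)}_{cb}T^{(r+s-p)}_{ae}\Big).
\end{equation}
The quantum determinant
\[
\operatorname{qdet}T(u)=\sum_\pi\operatorname{sgn}(\pi)\,T_{\pi(1)1}(u)\cdots T_{\pi(n)n}(u+n-1)
\]
is central and equals the product of those of the $L_i$ \cite{Molev}. Each factor is $g\ell(n)$-invariant and hence a polynomial in $u$ and $x_i\cdot\dd_i$. So $\operatorname{qdet}T(u)$ acts as a scalar on functions of definite weights, that is, on joint eigenfunctions of the $x_i\cdot\dd_i$.

A YSC is a function of definite weights with $T_{ab}(u)\Phi=E(u)\delta_{ab}\Phi$. More generally, the \emph{multiplet} $W$ of $\Phi$ is the smallest space that contains $\Phi$ and is stable under all $T^{(r)}_{ab}$.

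A finite multiplet is a YSC of a longer chain. Take a basis $\Phi_1=\Phi,\Phi_2,\dots$ of $W$ and write $T_{ab}(u)\Phi_\sigma=\sum_\kappa\Phi_\kappa\,t_{ab}(u)_{\kappa\sigma}$. Invert $t(u)$ in $\operatorname{End}(\C^n\otimes W)$, transpose in $W$, and call the result $L_0(u)$. It acts on $W^*$ and obeys the Yang-Baxter relation, because each of the two operations reverses the order of products. With the dual basis $\Phi^{*\sigma}$ we have
\begin{equation}\label{extra}
T(u)L_0(u)\,\Psi=I\,\Psi,\qquad \Psi=\sum_\sigma\Phi_\sigma\otimes\Phi^{*\sigma}.
\end{equation}
Thus $\Phi$ is a component of the $(N+1)$-point YSC $\Psi$.

\subsection{A finiteness criterion}

\begin{prop}\label{P1}
Let $\Phi\ne0$ have definite weights and obey $T^{(1)}_{ab}\Phi=c\,\delta_{ab}\Phi$ with a constant $c$. Let $\hat P$ be an off-diagonal element of $T^{(2)}$. The multiplet $W$ is finite-dimensional if and only if a power of $\hat P$ annihilates $\Phi$. If $\hat P^d\Phi\ne0$ and $\hat P^{d+1}\Phi=0$, then
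\begin{equation}\label{bounds}
\binom{d+n-1}{n-1}^2\le\dim W\le(d+1)^{(n^2-1)(N-1)}.
\end{equation}
In particular, $\Phi$ is a YSC if and only if $\hat P\Phi=0$.
\end{prop}

\begin{proof}
By (\ref{RTT}), $T^{(2)}$ transforms in the adjoint representation of the algebra $s\ell(n)$ generated by $T^{(1)}$. Choose the positive roots so that $\hat P$ belongs to the highest root $\theta$. A non-zero vector $\hat P^j\Phi$ is then a highest weight vector of weight $j\theta$. If $\dim W<\infty$, only finitely many of them are non-zero, and $W$ contains
\[
\bigoplus_{j=0}^d V_{j\theta}\cong\operatorname{End}(S^d\C^n).
\]
This gives the lower bound. Now assume $\hat P^{q}\Phi=0$ with $q=d+1$.

\emph{Passage to currents.} Filter $W$ by giving $\Phi$ degree $0$ and $T^{(r)}$ degree $r-1$. The terms with $p\ge2$ in (\ref{RTT}) have lower degree than the term $p=1$. Hence $\gr W$ is a cyclic module over $g\ell(n)[\tau]$, in which $T^{(r)}_{ab}$ acts as the matrix unit $E_{ba}$ times $\tau^{r-1}$. We write $y_s=y\tau^s$. All $y_s$ with $s\ge N$ act as zero.

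The coefficients of the quantum determinant have the leading terms $\operatorname{tr}T^{(r)}$ and act as scalars. So the unit matrix times $\tau^s$ acts as zero for $s\ge1$. The class $v$ of $\Phi$ therefore obeys
\[
\gr W=U(\mathfrak n)v,\qquad \mathfrak n=\tau\, s\ell(n)[\tau],\qquad s\ell(n)\,v=0,\qquad e_1^q\,v=0,
\]
where $e$ is the matrix unit that corresponds to $\hat P$.

\emph{Further relations.} Let $J\subset U(\mathfrak n)$ be the left ideal generated by $e_1^q$ and its images under the adjoint action of $s\ell(n)$. It annihilates $v$ and is stable under $SL(n)$. The derivation $\mathcal D=\tau^2\dd_\tau$, with $\mathcal Dy_s=sy_{s+1}$, commutes with the adjoint action.

Complete $e$ to an $s\ell(2)$ triple $e,f,\mathsf h$. From
\[
[f,e_1^q]=-q\,e_1^{q-1}\mathsf h_1-q(q-1)e_1^{q-2}e_2,\qquad
\mathsf h_1e_1^q=e_1^q\mathsf h_1+2q\,e_1^{q-1}e_2
\]
we obtain
\[
e_1[f,e_1^q]+q\,\mathsf h_1e_1^q=q(q+1)e_1^{q-1}e_2=(q+1)\,\mathcal D(e_1^q).
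\]
The left-hand side lies in $J$, so $\mathcal DJ\subset J$. Applying $\exp(z\mathcal D)$ to $e_1^q$ shows that all coefficients of
\begin{equation}\label{ez}
\Big(\sum_{s\ge1}z^{s-1}e_s\Big)^q
\end{equation}
lie in $J$. By conjugation the same holds for every traceless matrix $e$ of rank one.

\emph{Counting.} Choose a basis of $s\ell(n)$ made of such matrices. The graded space of $\gr W$ for the Poincar\'e-Birkhoff-Witt filtration is a quotient of the polynomial ring in the $(n^2-1)(N-1)$ variables $e_s$, where $e$ runs over the basis and $1\le s\le N-1$. The coefficients of (\ref{ez}) vanish in this quotient.

The coefficient of $z^{q(s-1)}$ expresses $e_s^q$ by monomials $e_{s_1}\cdots e_{s_q}$ with $\sum s_i^2>qs^2$. On monomials of a given degree $\sum s_i^2$ is bounded, so repeated substitution terminates. The quotient is thus spanned by the monomials with all exponents at most $d$. This is the upper bound.

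For $d=0$ we get $T_{ab}(u)\Phi=t_{ab}(u)\Phi$ with scalars $t_{ab}(u)$. Commutation with $T^{(1)}$ forces $t_{ab}\propto\delta_{ab}$, so $\Phi$ is a YSC. The converse is immediate.
\end{proof}

\subsection{The level-one momentum in the helicity representation}

For $n=4$ the canonical transformation to helicity spinors \cite{K} gives
\begin{equation}
L_i(u)=u+\begin{pmatrix}-\lambda_{i\alpha}\dd_{i\beta}&-\lambda_{i\alpha}\bar\lambda_{i\dot\beta}\\
\bar\dd_{i\dot\alpha}\dd_{i\beta}&\bar\dd_{i\dot\alpha}\bar\lambda_{i\dot\beta}\end{pmatrix},
\qquad x_i\cdot\dd_i\to 2h_i-2 .
\end{equation}
These operators act on finite sums of derivatives of $\delta^{(4)}(P)$, with rational coefficients that are regular at generic points of $\mathcal X_N$. For $\Phi=\delta^{(4)}(P)A$ with definite helicities, the hypothesis of Proposition~\ref{P1} is conformal invariance. It includes Lorentz invariance and the mass dimension $4-N$.

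We take $\hat P=T^{(2)}_{1\dot1}$ and put
\[
a_i=\lambda_{i1},\qquad b_i=\bar\lambda_{i\dot1},\qquad \xi_k=(X_k)_{1\dot1},\qquad
\mathcal E_{ij}=\lambda_j\cdot\dd_i-\bar\lambda_i\cdot\bar\dd_j .
\]
For $i<j$ we have $(L_i(0)L_j(0))_{1\dot1}=a_i\mathcal E_{ij}b_j=a_ib_j\mathcal E_{ij}-a_ib_i$. The vector fields $\mathcal E_{ij}$ preserve $P$, so $\hat P$ commutes with the delta distribution. Dropping a multiple of $P_{1\dot1}$, its action on $A$ is
\begin{equation}\label{Phat}
\hat P=V+\sum_{i=1}^N(u_i+i)\,a_ib_i,\qquad V=\sum_{i<j}a_ib_j\,\mathcal E_{ij}.
\end{equation}
On $\mathcal X_N$ one finds
\[
V\lambda_{k\alpha}=-a_k(X_k)_{\alpha\dot1},\qquad
V(X_k)_{\alpha\dot\alpha}=-(X_k)_{\alpha\dot1}(X_k)_{1\dot\alpha}.
\]
Inserting this into (\ref{mu}) gives
\[
V\lambda_{k1}=-\xi_k\lambda_{k1},\qquad V\lambda_{k2}=\mu_{k\dot1}-\xi_k\lambda_{k2},\qquad V\mu_k=-\xi_k\mu_k .
\]
The terms with $\xi_k$ rescale $Z_k$. Since $a_ib_i=\xi_i-\xi_{i-1}$ and $\xi_0=\xi_N=0$, on functions on $S$ with helicities $h_k$ we obtain
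\begin{equation}
\hat P=\mathcal K+\sum_{k=1}^{N-1}\gamma_k\xi_k,\qquad
\mathcal K=\sum_i\mu_{i\dot1}\frac{\dd}{\dd\lambda_{i2}},\qquad
\gamma_k=u_k-u_{k+1}-1+2h_k .
\end{equation}
The field $\mathcal K$ generates the linear maps $g_t:\lambda_{i2}\to\lambda_{i2}+t\mu_{i\dot1}$, which belong to $SL(4)$ and preserve $S$. By (\ref{inv}),
\begin{equation}\label{gbr}
\br{k\,k+1}\circ g_t=\br{k\,k+1}\,(1+t\xi_k).
\end{equation}
Hence $\hat P=\Pi^{-1}\mathcal K\,\Pi$ with $\Pi=\prod_{k<N}\br{k\,k+1}^{\gamma_k}$. As $\hat P$ preserves the helicities, this can be iterated, and as a power series in $t$
\begin{equation}\label{flow}
e^{t\hat P}A=\prod_{k=1}^{N-1}(1+t\xi_k)^{\gamma_k}\;A(g_tZ).
\end{equation}

\section{Application to rational amplitudes}

\begin{prop}\label{P2}
Let $A\ne0$ be a rational function on $\mathcal X_N$ with definite helicities, such that $\delta^{(4)}(P)A$ is conformally invariant. Its multiplet is finite-dimensional if and only if the polynomial $G$ in (\ref{FG}) is $SL(4)$-invariant and
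\[
\e_k=u_k-u_{k+1}-1-\omega_k\in\mathbb Z_{\ge0},\qquad k=1,\dots,N-1 .
\]
In that case (\ref{main}) holds with
\begin{equation}\label{sumrule}
d=m+\sum_{k=1}^{N-1}\e_k,\qquad m=\sum_{k=1}^N(\omega_k+1)-4\ \ge\ 0 .
\end{equation}
\end{prop}

\begin{proof}
By (\ref{omeganu}) we have $\gamma_k+\nu_k=\e_k$. So (\ref{FG}), (\ref{gbr}) and (\ref{flow}) give on $S$
\begin{equation}\label{gen}
e^{t\hat P}A=\prod_{k=1}^N\br{k\,k+1}^{\nu_k}\;\prod_{k=1}^{N-1}(1+t\xi_k)^{\e_k}\;\frac{F(g_tZ)}{G(g_tZ)} .
\end{equation}
By Proposition~\ref{P1} we have to decide when this is a polynomial in $t$, and to find its degree.

\emph{The weights.} Consider the scaling $\lambda_{i2}\to c\lambda_{i2}$, $\mu_{i\dot1}\to c^{-1}\mu_{i\dot1}$. Up to a Lorentz transformation it is $\lambda\to c^{1/2}\lambda$, $\mu\to c^{-1/2}\mu$, under which $\bar\lambda\to c^{-3/2}\bar\lambda$. Let $F$ and $G$ acquire the factors $c^{m_F}$ and $c^{m_G}$.

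With $H=\sum h_k$, the degrees of $A$ in $\lambda$ and $\bar\lambda$ are $4-N-H$ and $4-N+H$. So $A$ acquires the factor $c^{N-4-2H}$, and each angular bracket the factor $c$. Therefore
\begin{equation}\label{mFG}
m_F-m_G=N-4-\sum_k(2h_k+\nu_k)=\sum_k(\omega_k+1)-4 .
\end{equation}

\emph{The degrees in $t$.} We display only the arguments $\lambda_{i2}$ and $\mu_{i\dot1}$. Using first a translation and then the scaling,
\[
F(\lambda_2+t\mu_{\dot1},\,\mu_{\dot1})=F(\lambda_2+t\mu_{\dot1},\,-\lambda_2/t)
=t^{m_F}F(\mu_{\dot1}+\lambda_2/t,\,-\lambda_2).
\]
So $F(g_tZ)$ has degree $m_F\ge0$ in $t$, with leading coefficient $F(\mu_{\dot1},-\lambda_2)$.

This coefficient does not vanish identically on $S$. Otherwise $F$ would vanish on the subspace where $\lambda_{i2}=\mu_{i\dot2}=0$ for $i=1,N$. But $\mathcal G$ moves a generic point of the divisor $\br{N1}=0$ into this subspace. One first rotates the parallel spinors $\lambda_1,\lambda_N$ to remove their second components. One then rotates $\mu_N/\lambda_{N1}-\mu_1/\lambda_{11}$ to remove its second component, and finally translates. Thus $F$ would be divisible by $\br{N1}$, which is excluded.

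In the same way $G(g_tZ)$ has degree exactly $m_G$ on $S$. Since $\mathcal G$ and the $g_t$ generate $SL(4)$, we have $m_G=0$ if and only if $G$ is $SL(4)$-invariant.

\emph{Absence of cancellations.} Translations identify the set $\br{N1}\ne0$ with the product of $\C^4$ and the corresponding open subset of $S$. Hence the restrictions to $S$ of $F$, $G$ and the brackets $\br{k\,k+1}$ with $k<N$ are pairwise coprime, apart from powers of $\br{N1}$.

The map $g_t$ is an automorphism of the polynomial ring $\C[S][t]$ and fixes $\br{N1}$. By Gauss's lemma and (\ref{gbr}), the polynomials $F(g_tZ)$, $G(g_tZ)$ and $1+t\xi_k$ with $k<N$ are pairwise coprime over the field $\C(S)$. None of these $\xi_k$ vanishes identically.

It follows that (\ref{gen}) is a polynomial in $t$ exactly when $m_G=0$ and all $\e_k$ are non-negative integers. Its degree is then $m_F+\sum\e_k$, and $m_F=m$ by (\ref{mFG}). Proposition~\ref{P1} with $n=4$ completes the proof.
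\end{proof}

Thus rationality, conformal invariance and planar poles suffice for a finite multiplet. For every such amplitude the BCFW exponents obey $\sum_k(\omega_k+1)\ge4$, with equality exactly for the YSC.

\section{Application to tree amplitudes}

\subsection{The exact BCFW exponents}

Upper bounds on $\omega_k$ are familiar from on-shell recursion \cite{BCFW,SW}. We need the exact values.

\begin{prop}\label{P3}
An admissible primitive does not vanish, and $\omega_k+1=\rho_k$ for all $k$, with $\rho_k$ given by (\ref{m}).
\end{prop}

\begin{proof}
\emph{Upper bound.} By (iii), the superamplitude under (\ref{shift}) with unshifted $\eta$ is obtained from an $O(1/z)$ expression by the substitution $\eta_{k+1}\to\eta_{k+1}+z\eta_k$. Each factor $z$ replaces some $\eta^C_{k+1}$ by $\eta^C_k$. With (ii) this gives
\[
\omega_k+1\le|S_k\setminus S_{k+1}| .
\]
The right-hand side equals $2\max(h_{k+1}-h_k,0)$, unless the two legs are quarks of opposite helicities, when it is larger by one. So it equals $\rho_k$ except for quarks of opposite helicities on different lines.

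In this remaining case we count powers in Feynman gauge, as in \cite{SW}. Along the path from leg $k$ to leg $k+1$, a gluon propagator is $O(1/z)$ and a three-gluon vertex is $O(z)$. Quark propagators and all other vertices are $O(1)$. Each maximal gluonic stretch of the path has one more propagator than interior vertices, so it is $O(1/z)$, and there is at least one such stretch. The external spinors contribute $z^0$ for the helicities $(+,-)$ and $z^2$ for $(-,+)$. Hence $\omega_k+1\le0$ or $\omega_k+1\le2$, respectively, and this is again $\rho_k$.

\emph{The basic cases.} For the first two amplitudes in (\ref{MHV}), $\omega_k+1$ is the number of brackets in the numerator that contain $k$ but not $k+1$. In all non-zero cases its value is
\[
\begin{array}{c|ccccccc}
(k,k+1)&g^-g^+&g^-q^+&g^-q^-&q^-g^+&q^-q^+&q^+g^+&q^+q^-\\ \hline
\omega_k+1&4&3&1&3&3&1&1
\end{array}
\]
in agreement with $\rho_k$. The conjugate amplitudes follow by parity combined with reversal of the order, which preserves the form of both (\ref{shift}) and $\rho_k$.

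For four quarks, the numerator in (\ref{MHV}) grows as $z^2$ for the helicities $(-,+)$ and is constant otherwise. The denominator is constant if $\chi_k=1$ and linear in $z$ if $\chi_k=0$. This also gives $\omega_k+1=\rho_k$.

\emph{Removal of one leg.} Let $N\ge5$, and let $B$ be the block of the legs other than $k,k+1$. Take two neighbours $j,j+1$ in $B$. On the pole $\br{j\,j+1}=0$ or $[j\,j+1]=0$ they merge into one leg of helicity $h_j+h_{j+1}-1$ or $h_j+h_{j+1}+1$, respectively. In this way we can make two moves, each with a non-zero three-point factor:
\begin{itemize}
\item delete a gluon from $B$;
\item replace the two adjacent ends of a quark line in $B$ by a gluon of either helicity.
\end{itemize}
The moves do not change $\rho_k$. We claim that the resulting primitive $A'$ obeys $\omega_k(A')\le\omega_k(A)$.

Let $\mathcal N$ be the product of $A$ with all planar invariants. Exactly $N-3$ of these depend on $z$. They are linear in $z$ with coefficients $\pm\langle k+1|Q|k]$, where $Q$ is the total momentum of a non-empty proper part of $B$. By (i), $\mathcal N$ is a polynomial in $z$, and its degree is at most $\omega_k(A)+N-3$ also on the pole.

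Parametrize the pole by generic $(N-1)$-point data and a generic splitting of the merged momentum. Since $N-1\ge4$, neither the other planar invariants nor the coefficients $\langle k+1|Q|k]$ vanish there. The three-point factor does not depend on $z$. So by factorization $\mathcal N$ has degree $\omega_k(A')+N-3$ on the pole. This proves the claim, and it shows that $A\ne0$ if $A'\ne0$.

\emph{Induction.} For $N\ge5$ the block $B$ has at least three legs. If it contains no gluon, it contains a complete quark line, and an innermost such line has adjacent ends. So some move exists.

If at least three legs have each helicity sign, any move preserves admissibility. Suppose that exactly two legs are negative and that there are two quark lines. Then all gluons are positive, and the move on $\br{j\,j+1}=0$ preserves admissibility. The case of exactly two positive legs is conjugate to this one. The reduction therefore ends at one of the basic cases, and $\omega_k+1\ge\rho_k$.
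\end{proof}

Every primitive is conformally invariant and has an $SL(4)$-invariant $G$ (sect.~2). Propositions~\ref{P2} and~\ref{P3} thus prove parts (a) and (b) of the theorem.

\subsection{Invariant and non-invariant amplitudes}

By Propositions~\ref{P1} and~\ref{P2}, a primitive is a YSC exactly when $m=0$ and all $\e_k=0$. It remains to solve $m=0$.

Consider first a gluon amplitude whose negative helicities form $r$ cyclic blocks. Then $m=4(r-1)$, so only the split-helicity amplitudes are YSC. For any $r$, let $u_i$ drop by $4$ at each step from negative to positive helicity and stay constant otherwise. The amplitude then obeys the Ward identity
\begin{equation}
\Big(\sum_{i<j}\lambda_{i1}\bar\lambda_{j\dot1}\big(\lambda_j\cdot\dd_i-\bar\lambda_i\cdot\bar\dd_j\big)
+\sum_i(u_i+i)\lambda_{i1}\bar\lambda_{i\dot1}\Big)^{4r-3}A=0 .
\end{equation}
No choice of the parameters allows a lower power.

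If quarks are present, split the sum in (\ref{m}) into the arcs between consecutive quarks. An arc joining the two ends of one line contributes $2$ if it is empty or holds gluons of a single helicity, and at least $3$ otherwise. Any other arc contributes $0$ only if it is empty and joins equal helicities. Non-crossing lines always have at least two arcs of the first kind, and they have exactly two only if they are nested. Hence $m=0$ exactly for the admissible primitives
\begin{equation}\label{ladder}
A(q_1^+,\dots,q_l^+,\ \Gamma,\ q_l^-,\dots,q_1^-,\ \Gamma').
\end{equation}
Here equal subscripts mark the ends of one line, and each of $\Gamma,\Gamma'$ is a possibly empty string of gluons of a single helicity. This proves part (c).

The simplest non-invariant gluon amplitude is $A(1^+,2^-,3^+,4^-)=\br{24}^4/\PT$. It has $m=4$, and for $(u_1,\dots,u_4)=(4,4,0,0)$ formula (\ref{gen}) reads
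\begin{equation}
e^{t\hat P}A=\frac{\big(\br{24}-t\,\br{12}\,\lambda_{41}\bar\lambda_{1\dot1}\big)^4}{\br{12}\br{23}\br{34}\br{41}} .
\end{equation}
In sect.~4.3 of \cite{K} this amplitude is attributed to a crossed correlator of the monodromy $L_1L_2L_3L_4$, whose construction discards two undefined integrals as overall factors. By (c) it is not a YSC of this monodromy for any parameters. It is instead a component of a five-point YSC (\ref{extra}).

\section{Application to the one-loop all-plus amplitudes}

Up to a constant, the leading-colour one-loop amplitude of $N\ge4$ positive helicity gluons is \cite{BCDK,Mahlon}
\begin{equation}
A=\frac1{\PT}\sum_{i<j<k<l}\br{ij}[jk]\br{kl}[li].
\end{equation}
It is cyclic and conformally invariant \cite{HPZ}. Its only poles are adjacent brackets, so $G=1$.

By cyclicity it is enough to shift the legs $1,2$. The terms that contain only one of these legs combine into a function of $p_1+p_2$, which is unchanged. The terms that contain both are linear in $z$, with the coefficient
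\[
-\br{12}\sum_{3\le k<l}[1k]\br{kl}[l1].
\]
This polynomial does not vanish on $\mathcal X_N$, as one sees by setting the spinors of the legs $5,\dots,N$ to zero. Since $\PT$ is also linear in $z$, we have $\omega_k=0$ for all $k$.

By Proposition~\ref{P2} the multiplet is finite-dimensional exactly when all $u_k-u_{k+1}$ are positive integers. For $u_k-u_{k+1}=1$ we obtain
\begin{equation}
\hat P^{\,N-4}A\ne0,\qquad \hat P^{\,N-3}A=0 .
\end{equation}
At $N=4$ this is the invariance found in \cite{HPZ}. For larger $N$ it is a Ward identity for the complete amplitude. The polynomial dependence on the point at infinity that underlies it is also visible in the Wilson loop representation of \cite{CH}.

\section{Conclusions}

The relation between QCD amplitudes and the $g\ell(4)$ Yangian holds at all multiplicities once invariants are replaced by finite multiplets. Conformal invariance and planar poles make the level-one momentum nilpotent on the amplitude, and nilpotency makes the whole multiplet finite-dimensional. Neither step uses supersymmetry. The allowed monodromy parameters and the order of nilpotency are fixed by the exponents of the adjacent BCFW shifts.

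For tree amplitudes these exponents are known exactly. They give the formula (\ref{m}) and the complete list of primitives that are YSC of the colour-ordered monodromy. The one-loop all-plus amplitudes have $m=N-4$.

We have bounded the dimension of the multiplets but have not identified their composition factors, and the upper bound in (\ref{main}) is not claimed to be sharp. The evolution kernels of the Bjorken and Regge asymptotics treated in \cite{K} have not been considered here.

\end{document}
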